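\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tO}{\widetilde\Omega}
\newcommand{\runin}[1]{\bigskip\noindent{\it #1}\par\smallskip}

\title{The Parity Of The Five-Brane Partition Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The partition function of the chiral two-form on an $M$-theory five-brane is a theta function. Its characteristic was defined by Witten through a Chern-Simons construction, but is seldom known in practice. Up to a change of basis, a half-integer characteristic is determined by its parity. We show that for five-branes in a spin eight-manifold with a flux-free background, the parity is a Dirac index plus a linear function of the homology class of the brane. For smooth Weierstrass four-folds we find it in closed form: the brane lying over a surface $S$ in the base has the parity of the Euler characteristic of $S$. As a result, some standard rigid instantons have vanishing partition function in the absence of flux.
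\end{abstract}

\section{Introduction}

In \cite{five}, Witten showed how to define the partition function of the chiral two-form on a five-brane world-volume $W$. The $C$-field, restricted to $W$, gives a point in the intermediate Jacobian $J_W$. The partition function $Z_W(C)$ is the holomorphic section, unique up to scale, of a line bundle $\cL$ over $J_W$. The curvature of $\cL$ is the intersection form of $W$. Its holonomies are obtained by evaluating an eleven-dimensional Chern-Simons action on a sphere bundle over $W\times \Sph^1$.

This construction has since been made rigorous and much extended \cite{hs,bm,hty}, and the anomalies of the five-brane have been analyzed further \cite{fhmm,monnier}. Those results concern the existence of $Z_W$ and its transformation laws. Far less is known about what $\cL$ is for a particular brane. For instantons in $F$-theory, Kerstan and Weigand \cite{kw} infer the characteristic from a comparison with a Type IIB flux sum, and Cveti\v c, Donagi, Halverson and Marsano \cite{cdhm} conjecture a description by spectral curves. Both approaches bypass the definition in \cite{five}, which is hard to evaluate.

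So we will be concerned with the following question: {\it Which theta function does a given five-brane produce?} The question has a sharp form when space-time admits a background, $C=0$, that is invariant under $C\to -C$. The candidates are then the theta functions with half-integer characteristics. Under changes of symplectic basis they form just two orbits, the even and the odd. What has to be computed is therefore an invariant $\kappa(W)\in\Z_2$, with
\begin{equation}\label{refl}
Z_W(-C)=(-1)^{\kappa(W)}Z_W(C).
\end{equation}
If $\kappa(W)=1$, the partition function vanishes at $C=0$, whatever the metric.

We take space-time to be $Y\times\R^3$, with $Y$ a closed spin eight-manifold that has such a background, and $W\subset Y$. Let $d\in H^2(Y,\Z)$ be dual to $W$, and let $\lambda=p_1(Y)/2$. The main result is that {\it $\kappa(W)$ depends only on $d$, and}
\begin{equation}\label{main}
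\kappa(W)=\frac{1}{24}\int_Y\left(d^4-\lambda\, d^2\right)+\ell(d)\quad {\rm mod}\ 2,
\end{equation}
{\it where $\ell:H^2(Y,\Z)\to\Z_2$ is linear.} For a divisor in a Calabi-Yau four-fold, the integral term is minus the arithmetic genus $\chi(\cO_W)$. Thus the theta functions of all five-branes in $Y$ are determined, up to a change of basis, once they are known on a set of generators of $H^2(Y,\Z)$.

For a smooth Weierstrass fibration $\pi:Y\to B$, with its standard flux-free background, we also determine $\ell$. The result is that {\it for every smooth surface $S\subset B$,}
\begin{equation}\label{vert}
\kappa(\pi^{-1}S)=e(S)\quad {\rm mod}\ 2,
\end{equation}
{\it where $e$ is the topological Euler characteristic.}

The invariant $\kappa$ is a generalized Kervaire invariant in the sense of Browder and Brown \cite{browder,brown}. The connection between these invariants and the five-brane is a theme of \cite{hs}, and an Arf invariant of a related quadratic refinement was introduced in \cite{canon}. Kervaire invariants have been computed for hypersurfaces and complete intersections in projective space \cite{wood,browderci}; see \cite{beauville,rw} for the three-fold case and its relation to monodromy. The closest precedents for \eqref{main} are the congruences of Rokhlin \cite{rokhlin} and Ochanine \cite{ochanine}. They concern characteristic submanifolds of a manifold of dimension $8k+4$. As far as we know, \eqref{main} and \eqref{vert} are new.

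In section two, we identify the holonomies of $\cL$ with Brown's quadratic form. In section three we prove \eqref{main}, and in section four we prove \eqref{vert}. In section five, we exhibit an even theta function that nonetheless vanishes at $C=0$, and say what is left open.

The application we have in mind is the one that motivated \cite{five}. A five-brane on a divisor $W$ with $h^{0,1}=h^{0,2}=h^{0,3}=0$, which we will call rigid, has just the fermion zero modes needed to generate a superpotential \cite{super}. Its one-loop amplitude, however, contains the factor $Z_W(C)$. By \eqref{main}, this factor vanishes at $C=0$ unless $\ell(d)=1$. By \eqref{vert}, it vanishes for an instanton lying over a $\CP^2$ in the base. This includes one of the simplest examples in $F$-theory, in which the base is the blow-up of $\CP^3$ at a point.

\section{Theta Characteristics And The Kervaire Invariant}

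\subsection{Basic Framework}

Let $W$ be a closed oriented six-manifold. Let $\Gamma$ be $H^3(W,\Z)$ modulo torsion, of rank $2g$, so that $J_W=H^3(W,\R)/\Gamma$. The line bundle $\cL$ is specified by its holonomies $H(a)$ around the straight loops that run from the origin to lattice points $a$. As shown in section 2.2 of \cite{five}, the value of the curvature forces
\begin{equation}\label{quad}
H(a+b)=H(a)H(b)(-1)^{a\cdot b}.
\end{equation}

Suppose that $H(a)=(-1)^{q(a)}$. Then $q$ is a quadratic form on $\Gamma/2\Gamma$. Its Arf invariant is $\sum_i q(a_i)q(b_i)$ in any symplectic basis $a_i,b_i$. Equivalently,
\begin{equation}\label{gauss}
\sum_{a\in\Gamma/2\Gamma}(-1)^{q(a)}=(-1)^{{\rm Arf}(q)}\,2^g .
\end{equation}
Two forms with the same Arf invariant differ by an element of $Sp(2g,\Z)$. The section of $\cL$, viewed as a function on $H^3(W,\R)$, is the theta function with characteristics $q(a_i)/2$, $q(b_i)/2$. Under $C\to-C$ it is multiplied by $(-1)^{{\rm Arf}(q)}$. These facts are classical.

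\runin{Backgrounds Without Flux}

The $C$-field on a spin manifold can be described by an $E_8$ bundle, and the class of $G/2\pi$ is the characteristic class of that bundle minus $\lambda/2$ \cite{flux,dfm}. Modulo two, $\lambda$ equals $w_4$. By a {\it Wu structure} on a real vector bundle we will mean a spin structure together with a null-homotopy of $w_4$. This is the same as an integral class $\mu$ together with a homotopy from $2\mu$ to $\lambda$.

A Wu structure on $TY$ gives a background with $G=0$, whose $E_8$ bundle has class $\mu$, and which is invariant under $C\to-C$. This is what we mean by $C=0$.\footnote{On a compact four-fold, a vacuum with $G=0$ also contains membranes filling $\R^3$. We keep them away from $W$. They play no role in the construction of $\cL$.} For a fixed spin structure, the Wu structures differ by elements of $H^3(Y,\Z_2)$. The backgrounds with $G=0$ differ by elements of $H^3(Y,U(1))$. So if $H_3(Y,\Z)=0$, there is only one such background.

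Let $W\subset Y$ be an oriented submanifold of codimension two. Its normal bundle $N$ is a complex line bundle, and $TW\oplus N$ inherits a Wu structure. We will say that a manifold $M$ of any dimension is a {\it brane manifold} if it is given a complex line bundle $N$ and a Wu structure on $TM\oplus N$. Since $w_2(N)=w_2(M)$,
\begin{equation}\label{wu}
w_4(TM\oplus N)=w_4(M)+w_2(M)^2=v_4(M).
\end{equation}
So the fourth Wu class of a brane manifold is trivialized.

\runin{Some Bordism Groups}

We write $\Omega^{Wu}$ and $\Omega^{br}$ for the two bordism theories just defined, and use a tilde for reduced groups. Passing to the submanifold dual to a two-dimensional class gives isomorphisms
\begin{equation}\label{pt}
\tO^{Wu}_{k+2}(\CP^\infty\wedge X)\cong\tO^{br}_k(X),\qquad
\tO^{spin}_{k+2}(\CP^\infty\wedge X)\cong\tO^{spin^c}_k(X).
\end{equation}
We will use the standard values \cite{stong}
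\begin{equation}\label{values}
\Omega_5^{spin}=0,\qquad \Omega^{spin^c}_k=\Z,\ 0,\ \Z,\ 0,\ \Z^2,\ 0\quad{\rm for}\ k=0,\dots,5 .
\end{equation}

To compare Wu bordism with spin bordism, let $F$ be the cofiber of the map of Thom spectra $MWu\to MSpin$. There is an exact sequence
\begin{equation}\label{les}
\cdots\to\widetilde F_{k+1}(X)\to\tO^{Wu}_k(X)\to\tO^{spin}_k(X)\to\cdots .
\end{equation}
We claim that
\begin{equation}\label{piF}
\pi_kF=0\ \ (k\le3),\qquad \pi_4F=\Z_2,\qquad \pi_5F=0 .
\end{equation}
Indeed, $BSpin$ is three-connected, and $\lambda$ identifies $\pi_4(BSpin)$ with $\Z$. So the homotopy fiber $BWu$ of $w_4$ is three-connected, and $\pi_4(BWu)$ is the subgroup $2\Z$. The Thom isomorphism and the Hurewicz theorem give the first two statements in \eqref{piF}.

For the third, note that the cofiber of the unit map from the sphere spectrum to $MWu$ is three-connected, with $\pi_4=H_4(BWu)=\Z$. The fourth stable homotopy group of spheres vanishes. Hence $\Omega_4^{Wu}$ is detected by $\int\lambda$, and so injects into $\Omega_4^{spin}$. Together with $\Omega_5^{spin}=0$, this gives $\pi_5F=0$.

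By \eqref{piF}, $\widetilde F_k(\CP^\infty)$ vanishes for $k\le5$ and is $\Z_2$ for $k=6$. Using \eqref{pt}, \eqref{values} and \eqref{les}, we get
\begin{equation}\label{low}
\Omega_1^{br}=0,\qquad |\Omega_3^{br}|\le2 .
\end{equation}

\subsection{Identifying The Line Bundle}

We now recall the definition of $H(a)$ from section 3.1 of \cite{five}. Let $p:R\to W$ be the unit sphere bundle of $N\oplus\R^3$, and let $\tau$ be the antipodal map of its fibers. The field $C_0$ of the brane on $R$ has unit flux through each fiber and is odd under $\tau$.

Oddness fixes $C_0$ only up to a flat field of order two. The background removes this ambiguity, as follows. A constant vector in $\R^3$ gives a section of $R$, the position of the Dirac string. Let $\delta$ be its dual class. The $E_8$ bundle of $C_0$ has class $p^*\mu+\delta$. The Euler class of the vertical tangent bundle is $2\delta$, and $2C_0$ is the corresponding Chern-Simons field, as in \cite{fhmm}. In particular $\gamma_0=G_0/2\pi$ is half the vertical Euler form, and $\tau^*\gamma_0=-\gamma_0$. We will only need this last property, and the fact that $(R,C_0)$ can be built in the same way over a brane manifold of any dimension.

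For $a\in H^3(W,\Z)$, let $\alpha$ be a closed form representing $a$. On $R\times\Sph^1$, with the bounding spin structure on the circle, take the field $C_0+\theta\,p^*\alpha$, $0\le\theta\le2\pi$. The two ends are glued by the large gauge transformation $a$. Then $H(W,a)^{-1}=\exp(iI_{E_8})$, evaluated on this configuration. When the configuration bounds a spin twelve-manifold $V$,
\begin{equation}\label{cs}
I_{E_8}=2\pi\int_V\left(-\tfrac16\gamma^3+\gamma\wedge P_8+P_{12}\right),\qquad \gamma=\frac{G}{2\pi},
\end{equation}
where $P_8$ and $P_{12}$ are polynomials in the Pontryagin forms of $V$.

\runin{Bordism Invariance}

Suppose that $(W,a)$ is the boundary of a seven-dimensional brane manifold $U$ with a class $a$. Take $V=R_U\times\Sph^1$, where $R_U$ is the sphere bundle over $U$, with a $\tau$-invariant product metric. Then $\gamma=\gamma_0+(d\theta/2\pi)\wedge p^*\alpha$.

The terms in \eqref{cs} without $d\theta$ are pulled back from the eleven-manifold $R_U$, so they vanish. The remaining term is
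\[
\frac{d\theta}{2\pi}\wedge p^*\alpha\wedge\left(-\tfrac12\gamma_0^2+P_8\right).
\]
This form is invariant under $\tau$, while $\tau$ reverses the orientation of $V$. So its integral is zero, and $H(W,a)=1$.

Also $H(W,0)=1$, as one sees by filling in the circle with a disc. As $H$ is multiplicative under disjoint unions, it defines a homomorphism
\begin{equation}\label{Hhom}
H:\ \tO_6^{br}(K(\Z,3))\to U(1).
\end{equation}

\runin{Brown's Quadratic Form}

We will use the following theorem \cite{brown}. For any bordism theory whose universal bundle has $v_4=0$, there is a homomorphism $\psi:\tO_6(K(\Z_2,3))\to\Z_4$ such that
\[
\psi(W,u+v)=\psi(W,u)+\psi(W,v)+2\,u\cdot v
\]
for all $u,v\in H^3(W,\Z_2)$. By \eqref{wu}, the theorem applies to brane manifolds. On an oriented six-manifold $u\cdot u=0$. Setting $v=u$, we find that $\psi=2\phi$, where $\phi$ is a $\Z_2$-valued quadratic form on $H^3(W,\Z_2)$. We define
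\begin{equation}
\kappa(W)={\rm Arf}(\phi).
\end{equation}
This is a bordism invariant. For if $W=\partial U$, the image of $H^3(U,\Z_2)$ is a half-dimensional subspace on which $\phi$ vanishes.

We can now show that {\it for every six-dimensional brane manifold and every $a\in H^3(W,\Z)$,}
\begin{equation}\label{ident}
H(W,a)=(-1)^{\phi(a\ {\rm mod}\ 2)} .
\end{equation}
The integral homology groups of $K(\Z,3)$ in degrees $3,4,5,6$ are $\Z,0,\Z_2,0$. Since $\Omega_1^{br}=0$, the only entry of the Atiyah-Hirzebruch spectral sequence that can contribute to $\tO_6^{br}(K(\Z,3))$ is $H_3(K(\Z,3),\Omega_3^{br})=\Omega_3^{br}$. By \eqref{low}, the group has at most two elements. Both sides of \eqref{ident} are homomorphisms on this group, so it is enough to see that both are non-trivial.

Take $W=\Sph^3\times\Sph^3$, with $N$ trivial and each factor framed as the boundary of a ball. Let $a_1,a_2$ be the generators of $H^3$. Each pair $(W,a_i)$ bounds, since the other sphere can be filled in. So both sides of \eqref{ident} equal $1$ on $a_1$ and $a_2$. By \eqref{quad} and the corresponding property of $\phi$, both equal $-1$ on $a_1+a_2$. This proves \eqref{ident}.

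The argument shows that there is only one bordism-invariant solution of \eqref{quad} with $H(W,0)=1$. Our results therefore apply to any construction of $\cL$ with that property.

\runin{Torsion}

Let $T\subset H^3(W,\Z_2)$ be the reduction of the torsion subgroup of $H^3(W,\Z)$. By Poincar\'e duality, $T^\perp$ is the reduction of all of $H^3(W,\Z)$. Hence $T^\perp/T=\Gamma/2\Gamma$.

If $\phi$ does not vanish on $T$, then a gauge transformation that leaves $C$ fixed acts on $\cL$ as $-1$. In that case $Z_W$ vanishes identically on $J_W$ \cite{duality}.

If $\phi$ vanishes on $T$, it descends to the form $q$ on $\Gamma/2\Gamma$. In the sum of $(-1)^\phi$ over $H^3(W,\Z_2)$, each coset of $T$ outside $T^\perp$ contributes zero. The other cosets give $|T|$ times the sum in \eqref{gauss}. So ${\rm Arf}(q)=\kappa(W)$. In both cases, \eqref{refl} holds.

\runin{Symmetries Of Order Three}

Our means of computing $\kappa$ is a simple case of the method of using a symmetry to find an Arf invariant, familiar from \cite{levine,wood}. Let $\rho$ be a diffeomorphism of $W$ of order three that preserves the brane structure up to homotopy. Suppose that $\rho$ has no non-zero invariant vector in $H^3(W,\Z_2)$, and let $2m$ be the dimension of that space. Then
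\begin{equation}\label{three}
\phi(u)=u\cdot\rho u,\qquad \kappa(W)=m\quad{\rm mod}\ 2 .
\end{equation}
To prove the first formula, note that $1+\rho+\rho^2=0$ and that $\phi$ is $\rho$-invariant. So
\[
\phi(u)=\phi(\rho^2u)=\phi(u+\rho u)=u\cdot\rho u .
\]
For the second, the non-zero vectors fall into orbits of length three on which $\phi$ is constant. So the Gauss sum $(-1)^\kappa2^m$ is congruent to $1$ modulo three, and $\kappa=m$ mod 2.

\section{Five-Branes In A Spin Eight-Manifold}

Let $Y$ be a closed eight-manifold with a Wu structure, and let $d\in H^2(Y,\Z)$. By \eqref{pt}, all submanifolds $W$ dual to $d$ have the same class in $\Omega_6^{br}$. So we may write $\kappa(d)$ for $\kappa(W)$. Let
\begin{equation}\label{index}
I(d)=\int_Y(e^d-1)\hat A(Y)=\frac1{24}\int_Y\left(d^4-\lambda\,d^2\right).
\end{equation}
This is an integer, being the difference of two Dirac indices. Define $\ell(d)=\kappa(d)+I(d)$ mod 2. The assertion \eqref{main} is that
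\begin{equation}
\Delta(Y;a,b)=\ell(a+b)-\ell(a)-\ell(b)
\end{equation}
vanishes for all $a,b\in H^2(Y,\Z)$.

The quantity $\Delta$ is a bordism invariant of $(Y,a,b)$, and it is zero when $a=0$ or $b=0$. It therefore defines a homomorphism to $\Z_2$ from
\begin{equation}
A=\tO_8^{Wu}(\CP^\infty\wedge\CP^\infty).
\end{equation}
We will show that $A$ is generated by four explicit elements, and that $\Delta$ vanishes on each of them.

\runin{The Group Has No Torsion}

Put $X=\CP^\infty\wedge\CP^\infty$. Its reduced homology is free and lies in even degrees $\geq4$. So the spectral sequence for $\widetilde F_9(X)$ involves only $\pi_5F$, $\pi_3F$ and $\pi_1F$. All three vanish by \eqref{piF}. By \eqref{les} and \eqref{pt}, $A$ injects into
\[
\tO_8^{spin}(X)\cong\tO_6^{spin^c}(\CP^\infty).
\]
In the spectral sequence for the last group, \eqref{values} shows that the entries of total degree five and seven vanish, and that those of total degree six are free. So this group is free, and so is $A$.

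It follows that an element of $A$ is determined by its rational characteristic numbers. These are $a^3b$, $a^2b^2$, $ab^3$ and $\lambda ab$, where integration over $Y$ is understood. The number $a^2b^2$ is even, because modulo two it equals $Sq^2(a^2b)$ and $Y$ is spin. In place of $\lambda ab$, we use the integer
\begin{equation}
I_2=I(a+b)-I(a)-I(b)=\frac1{12}\left(2a^3b+3a^2b^2+2ab^3-\lambda ab\right).
\end{equation}
Thus we have an injective homomorphism
\begin{equation}\label{inj}
\left(a^3b,\ \tfrac12a^2b^2,\ ab^3,\ I_2\right):\ A\to\Z^4 .
\end{equation}

\runin{Four Generators}

Take $Y=\CP^3\times\CP^1$, with hyperplane classes $h$ and $t$. Its total Chern class $(1+h)^4(1+t)^2$ is $1$ modulo two, and it has no odd cohomology. So it has a unique Wu structure. Here $\lambda=2h^2$, and
\begin{equation}\label{Iprod}
I(mh+nt)=n\,\frac{m^3-m}{6}.
\end{equation}
Four choices of $(a,b)$ give the following values of \eqref{inj}:
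\begin{equation}\label{table}
\begin{array}{c|cccc}
(a,b)&a^3b&\frac12a^2b^2&ab^3&I_2\\ \hline
(h,t)&1&0&0&0\\
(t,h)&0&0&1&0\\
(2h,t)&8&0&0&1\\
(h,h+t)&1&1&3&1
\end{array}
\end{equation}
The rows are a basis of $\Z^4$. As \eqref{inj} is injective, these four elements generate $A$.

To evaluate $\Delta$ on them, we need $\ell$ on the five classes $h$, $t$, $2h$, $h+t$ and $2h+t$. The first four are represented by $\CP^2\times\CP^1$, by $\CP^3$, by the product of a quadric surface with $\CP^1$, and by the blow-up of $\CP^3$ along a line. None of these has odd cohomology, so $\kappa=0$. By \eqref{Iprod}, $I=0$ as well.

The class $2h+t$ has $I=1$. It is represented by the total space $W$ of a pencil of quadrics, which is the blow-up of $\CP^3$ along an elliptic curve $E$. So $H^3(W,\Z_2)\cong H^1(E,\Z_2)$. Choose $E$ to have an automorphism $\rho$ of order three fixing a point $o$, and embed it by the linear system $|4o|$. Then $\rho$ acts on $\CP^3$ and on the pencil. It therefore acts on $Y$, preserving $W$ and the unique Wu structure. It permutes the three non-zero elements of $H^1(E,\Z_2)$ cyclically. By \eqref{three}, $\kappa(W)=1$.

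So $\ell$ vanishes on all five classes. Hence $\Delta$ vanishes on the generators \eqref{table}, and so identically. This completes the proof of \eqref{main}. The same statement holds for compactly supported classes in a compact $Y$ with boundary, as one sees by passing to the double of $Y$.

The linear term cannot be replaced by a characteristic number. For $Y=\Sph^3\times\Sph^3\times\Sph^2$, with $d$ the generator of $H^2$, all characteristic numbers vanish. But $\kappa(d)$ is $0$ for the bounding framing of $\Sph^3\times\Sph^3$, and $1$ for the Lie group framing.

\runin{Calabi-Yau Four-Folds}

Suppose now that $Y$ is a Calabi-Yau four-fold and $W$ a smooth divisor. By Riemann-Roch, $\chi(\cO_W)=-I(d)$. So
\begin{equation}\label{cy}
\kappa(W)=\chi(\cO_W)+\ell(d)\quad{\rm mod}\ 2 .
\end{equation}
This has three consequences.

(1) A rigid divisor has $\chi(\cO_W)=1$. If $\ell(d)=0$, its partition function is odd and vanishes at $C=0$. The rigid instantons that can contribute to the superpotential in this background thus lie on an affine hyperplane in $H^2(Y,\Z)\otimes\Z_2$.

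(2) Without knowing $\ell$, one can say the following. If an odd number of rigid divisors have classes whose sum is divisible by two, then at least one of them has $Z_W(0)=0$.

(3) Suppose that $H^2(Y,\Z)$ is spanned modulo two by the classes of smooth divisors $D_i$ with $H^3(D_i,\Z_2)=0$. Then $\kappa(D_i)=0$, which determines $\ell$. For any smooth divisor $W$ with $d=\sum_in_i[D_i]$ modulo two,
\begin{equation}
\kappa(W)=\chi(\cO_W)+\sum_in_i\,\chi(\cO_{D_i})\quad{\rm mod}\ 2 .
\end{equation}

\section{Elliptic Four-Folds}

Let $B$ be a smooth, simply-connected projective three-fold with $h^{2,0}=0$. Write $c_i$ for its Chern classes, and let $L=K_B^{-1}$. We consider a smooth four-fold $\pi:Y\to B$ given by
\begin{equation}\label{weier}
y^2z=x^3+fxz^2+gz^3
\end{equation}
in a $\CP^2$ bundle over $B$, with $f$ and $g$ sections of $L^4$ and $L^6$. Let $\sigma$ be the section $x=z=0$.

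It is known that $c_2(Y)$ is even \cite{cs}, so that $G=0$ is allowed. We will need this in a form that is independent of $f$ and $g$. Let $P$ be the $\CP^2$ bundle with the locus $y=z=0$ removed; this locus never meets \eqref{weier}. Then $P$ is the total space of a line bundle, with fiber coordinate $x$, over a $\CP^1$ bundle $P_1\to B$ with coordinates $[y:z]$.

The coordinates $z,x,y$ are sections of line bundles with Chern classes $\zeta$, $\zeta+2c_1$, $\zeta+3c_1$, and $\zeta(\zeta+3c_1)=0$ on $P$. The equation is a section of a line bundle $\mathcal E$ of class $3\zeta+6c_1$. The virtual bundle $\xi=TP-\mathcal E$ restricts to $TY$. Modulo two,
\begin{equation}
c(\xi)=c(B)(1+\zeta)(1+\zeta+c_1)=c(B)(1+c_1).
\end{equation}
So $w_2(\xi)=0$, and $w_4(\xi)=c_2+c_1^2=v_4(B)$. The last class vanishes because $B$ has dimension six. We choose any Wu structure on $\xi$, and call the resulting background on $Y$ standard.

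\runin{A Model With Extra Symmetry}

Equation \eqref{weier} cuts out a closed eight-manifold in $P$ for generic {\it smooth} sections $f$ and $g$, holomorphic or not. A generic homotopy of $(f,g)$ gives a bordism in $P\times[0,1]$, with Wu structure pulled back from $\xi$. So for a class $s\in H^2(B,\Z)$, the invariant $\kappa(\pi^*s)$ does not depend on $f$ and $g$.

Let $S\subset B$ be a smooth very ample surface, of class $s$. It is simply-connected by the Lefschetz theorem. Take $f=0$, and take $g$ to vanish transversely both on $B$ and on $S$. Then \eqref{weier} is cut out transversely over $B$ and over $S$. Let $W$ be the part lying over $S$. It has the symmetry
\begin{equation}
\rho:\ x\to e^{2\pi i/3}x .
\end{equation}
This is an element of the circle group that rescales $x$, which acts on $P$ and on $\xi$. As that group is connected, $\rho$ preserves the Wu structure up to homotopy.

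For given $[y:z]$, the solutions of $x^3=y^2z-gz^3$ form one orbit of $\rho$. So $W/\Z_3$ is the $\CP^1$ bundle $P_1|_S$. The invariant part of $H^3(W,\Z_2)$ is therefore
\[
H^3(P_1|_S,\Z_2)=H^3(S,\Z_2)\oplus H^1(S,\Z_2)=0 .
\]
Thus \eqref{three} applies. With \eqref{ident}, it gives the line bundle of this model explicitly:
\begin{equation}\label{explicit}
H(a)=(-1)^{a\cdot\rho a}.
\end{equation}

It remains to count dimensions. Write $\dim H^k(W,\Z_2)=\dim H^k(W/\Z_3,\Z_2)+2m_k$. Poincar\'e duality gives $m_k=m_{6-k}$, and so
\[
e(W)-e(W/\Z_3)=2m_3\quad{\rm mod}\ 4 .
\]
On the other hand, $e(W)=3e(W/\Z_3)-2e(W^\rho)$, where $W^\rho$ is the fixed locus. Since $e(W/\Z_3)=2e(S)$ is even, we get $m_3=e(W^\rho)$ mod 2.

The fixed locus is $x=0$. It is the disjoint union of a copy of $S$, at $z=0$, and the double cover $y^2=gz^2$ of $S$. The cover is branched along the closed oriented two-manifold $\Sigma\subset S$ on which $g=0$. So $e(W^\rho)=3e(S)-e(\Sigma)$, and $e(\Sigma)$ is even. We conclude that
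\begin{equation}\label{ample}
\kappa(\pi^*s)=e(S)\quad{\rm mod}\ 2
\end{equation}
for very ample $S$.

\runin{Extension To All Divisors}

Return to the holomorphic four-fold $Y$, and let $S\subset B$ be any smooth surface. Put $k=c_1(S)$, and let $n$ be the Chern class of its normal bundle. Then $c_1|_S=k+n$ and $c_2|_S=e(S)+kn$. For $W=\pi^{-1}S$ one has $R^0\pi_*\cO_W=\cO_S$ and $R^1\pi_*\cO_W=L^{-1}|_S$. So
\[
\chi(\cO_W)=\chi(\cO_S)-\chi(S,L^{-1})=-\tfrac12(k+n)n .
\]
Adding,
\begin{equation}\label{noether}
\chi(\cO_W)+\frac12\int_B(c_2-c_1^2)\,s=\frac{e(S)-k^2}{2}-(kn+n^2)=e(S)\quad{\rm mod}\ 2 .
\end{equation}
In the last step we used Noether's formula $k^2=12\chi(\cO_S)-e(S)$, and the fact that $kn+n^2$ is even.

Comparing \eqref{cy}, \eqref{ample} and \eqref{noether}, we find that for very ample $s$,
\begin{equation}\label{ell}
\ell(\pi^*s)=\frac12\int_B(c_2-c_1^2)\,s\quad{\rm mod}\ 2 .
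\end{equation}
The right hand side is linear in $s$. This is a check on \eqref{main}, since \eqref{ample} was derived without it.

Very ample classes generate $H^2(B,\Z)$, because $h^{2,0}(B)=0$. So by the linearity of $\ell$, \eqref{ell} holds for all $s$. Reading \eqref{noether} backwards now gives \eqref{vert} for every smooth surface, and in particular for rigid ones. If $\pi^{-1}S$ is singular, the formula refers to any smooth representative of its class.

We also obtain the parity of divisors that are not vertical. If $H^3(B,\Z_2)=0$, then $\kappa(\sigma)=0$. A smooth divisor $W$ of class $r\sigma+\pi^*s$ then has
\begin{equation}
\kappa(W)=\chi(\cO_W)+r\,\chi(\cO_B)+\frac12\int_B(c_2-c_1^2)\,s\quad{\rm mod}\ 2 .
\end{equation}

\runin{Uniqueness Of The Background}

One might hope to avoid the zero of an odd theta function by turning on a flat $C$-field. Often there is none. {\it If $L$ is ample, $L^6$ is generated by its sections, and $H_3(B,\Z)=0$, then the standard background is the only one with $G=0$.} The hypotheses hold for every toric Fano base.

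We must show that $H_3(Y,\Z)=0$. We use the Lefschetz theorem of Goresky and MacPherson (\cite{gm}, Part II, section 5.1). It says that if a smooth connected variety of dimension $j$ maps to projective space with finite fibers, then the inclusion of the inverse image of a generic hyperplane is an isomorphism on $\pi_i$ for $i<j-1$, and onto for $i=j-1$.

Apply this to the five-dimensional total space of $L^2\oplus L^3$, with the linear system spanned by $y^2$, $x^3$, and all sections $fx$ and $g$. The fibers are finite: the sections $g$ fix the point of $B$ up to finitely many choices, and then $y^2$ and $x^3$ do the same for $y$ and $x$. After a rescaling, a generic member of the system is $Y\setminus\sigma$. Hence $H_3(Y\setminus\sigma,\Z)=H_3(B,\Z)=0$. The exact sequence
\[
H_3(Y\setminus\sigma,\Z)\to H_3(Y,\Z)\to H_1(\sigma,\Z)=0
\]
gives the claim for generic $f,g$. The smooth models form a connected family, so it holds for all of them.

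\runin{An Example}

Let $B$ be the blow-up of $\CP^3$ at a point, and let $S\cong\CP^2$ be the exceptional surface. Then $L|_S=\cO(2)$. For generic $f$ and $g$, the divisor $W=\pi^{-1}S$ is smooth. Since $\cO(-2)$ on $\CP^2$ has no cohomology, $h^{0,i}(W)=0$ for $i>0$. So $W$ is rigid and meets the criterion of \cite{super} for generating a superpotential. Divisors of this type are among the basic examples over Fano bases \cite{grassi}.

But $e(S)=3$, so $Z_W$ is odd. As $B$ is toric and Fano, the only flux-free background is $C=0$. Thus {\it in the absence of flux, the partition function of this instanton vanishes for every complex structure for which $Y$ and $W$ are smooth.} The one-loop amplitude is proportional to $Z_W$ \cite{five}, so it gives no superpotential. The same conclusion holds over any toric Fano base, for every smooth vertical divisor whose base surface has odd Euler characteristic.

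\section{Zeroes Of Even Theta Functions}

Oddness is enough to make $Z_W(0)$ vanish, but it is not necessary. We close with a family in which the order of the zero can be found exactly. It also gives another check on \eqref{main}.

Let $W\subset\CP^3\times\CP^1$ be a smooth hypersurface of degree $(m,1)$, with $m\ge2$. Give it any brane structure obtained by restriction from a line bundle and a Wu structure defined over $\CP^3\times\CP^1$. The form $q$ is then invariant under the monodromy of the family of all such $W$.

There is at most one invariant form. The difference of two would be an invariant class $u\in H^3(W,\Z_2)$. By the Picard-Lefschetz formula, $u$ would be orthogonal to every vanishing cycle. The vanishing cycles span $H_3(W,\Z)$, because $W$ is very ample and $H_3(\CP^3\times\CP^1,\Z)=0$. So $u=0$.

Now $W$ is the blow-up of $\CP^3$ along a curve $\Sigma_m$, the intersection of two surfaces of degree $m$. So $J_W$ is the Jacobian of $\Sigma_m$, with its principal polarization \cite{cg}. The canonical bundle of $\Sigma_m$ is $\cO(2m-4)$. Its square root $\cO(m-2)$ is defined over the whole family, and so gives a monodromy-invariant quadratic form \cite{mumford}. By uniqueness, this form is $q$. Thus $Z_W$ is the Riemann theta function of that spin structure. By Riemann's singularity theorem, it vanishes at $C=0$ to order
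\begin{equation}\label{order}
h^0\big(\Sigma_m,\cO(m-2)\big)=\frac{m^3-m}{6}.
\end{equation}
Modulo two, this agrees with \eqref{main} and \eqref{Iprod}, since $\ell$ vanishes on $\CP^3\times\CP^1$.

The case $m=5$ occurs among the examples in section 2.1 of \cite{super}. There $Y$ is an anticanonical hypersurface in a $\CP^4$ bundle over $\CP^1$. The fiber coordinates $y_1,\dots,y_5$ have classes $\eta,\eta+t,\dots,\eta+t$, and $W$ is the rigid divisor $y_1=0$. The class of $Y$ is $5\eta+6t$, which is ample, so $H_3(Y,\Z)=0$. The virtual tangent bundle has Chern class
\[
\frac{(1+t)^2(1+\eta)(1+\eta+t)^4}{1+5\eta+6t},
\]
which is $1$ modulo two through real degree four. So there is a unique flux-free background, and it comes from the ambient space. The divisor $W$ has degree $(5,1)$ in the locus $y_1=0$, which is $\CP^3\times\CP^1$. By \eqref{order}, its partition function is even, but has a zero of order twenty at $C=0$.

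Three matters are left open. First, we have no general criterion for an even $Z_W$ to be non-zero at $C=0$. In particular, we do not claim that the vertical instantons with $e(S)$ even do contribute. Second, we have found $\ell$ explicitly only for smooth Weierstrass models and in the situation of consequence (3) in section three. Resolved models with non-abelian gauge groups would be the natural next case. Third, when $w_4(Y)\ne0$ there is no flux-free background, and our argument does not apply to $Y$ as a whole. When $w_4(Y)=0$, on the other hand, \eqref{refl} holds on all of $J_W$. A flux that is cohomologically trivial on $W$ can then make an odd instanton contribute only by moving $C$ away from the origin of $J_W$.

\begin{thebibliography}{99}
\bibitem{five} E. Witten, ``Five-Brane Effective Action In $M$-Theory,'' J. Geom. Phys. {\bf 22} (1997) 103, hep-th/9610234.
\bibitem{hs} M. J. Hopkins and I. M. Singer, ``Quadratic Functions In Geometry, Topology, And $M$-Theory,'' J. Diff. Geom. {\bf 70} (2005) 329.
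\bibitem{bm} D. Belov and G. W. Moore, ``Holographic Action For The Self-Dual Field,'' hep-th/0605038.
\bibitem{hty} C.-T. Hsieh, Y. Tachikawa, and K. Yonekura, ``Anomaly Inflow And $p$-Form Gauge Theories,'' arXiv:2003.11550.
\bibitem{fhmm} D. Freed, J. A. Harvey, R. Minasian, and G. Moore, ``Gravitational Anomaly Cancellation For $M$-Theory Fivebranes,'' hep-th/9803205.
\bibitem{monnier} S. Monnier, ``Global Gravitational Anomaly Cancellation For Five-Branes,'' arXiv:1310.2250.
\bibitem{kw} M. Kerstan and T. Weigand, ``Fluxed M5-Instantons In $F$-Theory,'' arXiv:1205.4720.
\bibitem{cdhm} M. Cveti\v c, R. Donagi, J. Halverson, and J. Marsano, ``On Seven-Brane Dependent Instanton Prefactors In $F$-Theory,'' arXiv:1209.4906.
\bibitem{browder} W. Browder, ``The Kervaire Invariant Of Framed Manifolds And Its Generalization,'' Ann. Math. {\bf 90} (1969) 157.
\bibitem{brown} E. H. Brown, Jr., ``Generalizations Of The Kervaire Invariant,'' Ann. Math. {\bf 95} (1972) 368.
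\bibitem{canon} S. Monnier, ``Canonical Quadratic Refinements Of Cohomological Pairings From Functorial Lifts Of The Wu Class,'' arXiv:1208.1540.
\bibitem{wood} J. W. Wood, ``Removing Handles From Non-Singular Algebraic Hypersurfaces In $\CP_{n+1}$,'' Invent. Math. {\bf 31} (1975) 1.
\bibitem{browderci} W. Browder, ``Complete Intersections And The Kervaire Invariant,'' Lecture Notes in Math. {\bf 763} (Springer, 1979) 88.
\bibitem{beauville} A. Beauville, ``Le Groupe De Monodromie Des Familles Universelles D'Hypersurfaces Et D'Intersections Compl\`etes,'' Lecture Notes in Math. {\bf 1194} (Springer, 1986) 8.
\bibitem{rw} O. Randal-Williams, ``Monodromy And Mapping Class Groups Of 3-Dimensional Hypersurfaces,'' arXiv:2308.06397.
\bibitem{rokhlin} V. A. Rokhlin, ``Proof Of Gudkov's Hypothesis,'' Funct. Anal. Appl. {\bf 6} (1972) 136.
\bibitem{ochanine} S. Ochanine, ``Signature Modulo 16, Invariants De Kervaire G\'en\'eralis\'es Et Nombres Caract\'eristiques Dans La $K$-Th\'eorie R\'eelle,'' M\'em. Soc. Math. France {\bf 5} (1981).
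\bibitem{super} E. Witten, ``Non-Perturbative Superpotentials In String Theory,'' hep-th/9604030.
\bibitem{flux} E. Witten, ``On Flux Quantization In $M$-Theory And The Effective Action,'' hep-th/9609122.
\bibitem{dfm} E. Diaconescu, D. S. Freed, and G. Moore, ``The $M$-Theory 3-Form And $E_8$ Gauge Theory,'' hep-th/0312069.
\bibitem{stong} R. E. Stong, {\it Notes On Cobordism Theory} (Princeton University Press, 1968).
\bibitem{duality} E. Witten, ``Duality Relations Among Topological Effects In String Theory,'' hep-th/9912086.
\bibitem{levine} J. Levine, ``Polynomial Invariants Of Knots Of Codimension Two,'' Ann. Math. {\bf 84} (1966) 537.
\bibitem{cs} A. Collinucci and R. Savelli, ``On Flux Quantization In $F$-Theory,'' arXiv:1011.6388.
\bibitem{gm} M. Goresky and R. MacPherson, {\it Stratified Morse Theory} (Springer, 1988).
\bibitem{grassi} A. Grassi, ``Divisors On Elliptic Calabi-Yau 4-Folds And The Superpotential In $F$-Theory, I,'' alg-geom/9704008.
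\bibitem{cg} C. H. Clemens and P. A. Griffiths, ``The Intermediate Jacobian Of The Cubic Threefold,'' Ann. Math. {\bf 95} (1972) 281.
\bibitem{mumford} D. Mumford, ``Theta Characteristics Of An Algebraic Curve,'' Ann. Sci. \'Ecole Norm. Sup. {\bf 4} (1971) 181.
\end{thebibliography}

\end{document}
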